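\documentclass[11pt,reqno]{amsart}
\usepackage[text={160mm,235mm},centering]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{setup}[theorem]{Set-up}
\numberwithin{equation}{section}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\End}{{\rm End}}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Smooth hypersurfaces with the most automorphisms]{Smooth hypersurfaces with the most automorphisms when the characteristic may divide the degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
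Fix $d\ge3$ and a characteristic $p$ not dividing $d-1$, and let $m$ be the prime-to-$p$ part of $d$. We show that for large $n$ the maximum number of automorphisms of a smooth hypersurface of dimension $n$ and degree $d$ is $m^{n+1}(n+2)!$, and we determine all hypersurfaces attaining it. This includes the case $p\mid d$, in which there is no smooth Fermat hypersurface. Every other hypersurface misses the maximum by a factor of order at least $n$.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p\ge 0$, and let $X\subset\PP^{n+1}_k$ be a smooth hypersurface of degree $d\ge3$ and dimension $n\ge3$. The group $\Aut(X)$ is finite and consists of projective transformations (\cite{MM}, \cite[Theorem 3.1]{Ben}). This paper is about how large it can be.

Over $\mathbb C$, Howard--Sommese \cite{HS} bounded $|\Aut(X)|$ by $d^{n+1}$ times a function of $n$. Yang--Yu--Zhu \cite[Theorem 1.1]{YYZ} and Esser--Li \cite{EL} found the sharp bound. Outside an explicit finite list of pairs $(n,d)$, it is $d^{n+1}(n+2)!$, and only the Fermat hypersurface attains it. The same problem for $p>0$ is posed in \cite[Question 1.3]{YYZ}.

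Liendo--V\'asquez \cite{LV} showed that the Fermat hypersurface has its usual group when $p\nmid d(d-1)$. When $d-1$ is a power of $p$, it carries a far larger unitary group. When $p\mid d$, the Fermat form is a $p$-th power, so even a candidate for the answer is needed.

We answer the question in large dimension for all $p\nmid d-1$. Write $d=qm$, where $q$ is the largest power of $p$ dividing $d$ (and $q=1$ if $p=0$). We say that $X$ is of \emph{symmetric type} if in suitable coordinates it is defined by
$$\Phi(x_1^m,\dots,x_{n+2}^m)=0,\qquad \Phi\text{ a symmetric form of degree }q.$$
For $q=1$ this means that $X$ is the Fermat hypersurface.

\begin{theorem}\label{thm:main}
For each $d\ge3$ there are constants $n_0(d)$ and $C(d)$ such that the following holds whenever $p\nmid d-1$ and $n\ge n_0(d)$.
\begin{enumerate}
\item The maximum of $|\Aut(X)|$ over smooth hypersurfaces $X\subset\PP^{n+1}_k$ of degree $d$ is
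$$m^{n+1}\cdot(n+2)!.$$
\item It is attained exactly by the smooth hypersurfaces of symmetric type, and these have $\Aut(X)\cong C_m^{n+1}\rtimes S_{n+2}$.
\item Every other smooth $X$ satisfies $|\Aut(X)|\le C(d)\,m^n\,(n+1)!$. If $p\nmid d$, it satisfies $|\Aut(X)|\le C(d)\,d^n\,n!$.
\end{enumerate}
\end{theorem}

For example, a smooth cubic of large dimension in characteristic $3$ has at most $(n+2)!$ automorphisms. Equality holds for $\sigma_3-\sigma_1\sigma_2+c\sigma_1^3=0$, where the $\sigma_i$ are the elementary symmetric functions and $c$ is general.

Part (3) strengthens the result of \cite{YYZ,EL} in large dimension even over $\mathbb C$. There it is optimal up to the constant for $d\ge4$, as shown by $x_1^d+\dots+x_n^d+g(x_{n+1},x_{n+2})$ with $g$ general. We do not compute $n_0(d)$, but it cannot be chosen independently of $d$ (Remark \ref{rem:klein}).

Let us outline the proof. The modular Jordan theorem of Collins \cite{Col} does not bound unipotent subgroups or subgroups of Lie type. Our main new tool controls both: a $p$-group that preserves a smooth form and fixes pointwise a subspace of codimension $s$ has order at most $c(d)^s$ (Theorem \ref{thm:p}).

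It follows that a group of factorial size owes its order to large alternating composition factors. We locate these in Section \ref{s:standard} by the reduction to primitive groups that also underlies \cite{Col,YYZ,EL}. This step uses the classification of finite simple groups. In Section \ref{s:count} we show that in an almost extremal group a single alternating factor has degree at least $n+1$. In Section \ref{s:proof} we recover the equation, and we construct smooth hypersurfaces of symmetric type from Witt vectors.

Our proof of Theorem \ref{thm:p} needs the degree of the gradient map to be prime to $p$. So we leave the following open.

\begin{question}
Does Theorem \ref{thm:main} remain true when $p\mid d-1$ but $d-1$ is not a power of $p$?
\end{question}

\section{Notation and conventions}

\noindent(2.1) We put $e=d-1$ and $r=n+2\ge5$, and we always assume $p\nmid e$. All constants, including those in $O(\cdot)$ and in the words ``$r$ large'', depend only on $d$. If $p=0$, then $p$-groups are trivial and every finite group is a $p'$-group.

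\medskip
\noindent(2.2) Let $V=k^r$, let $F$ be a form defining $X$, and let $G\subset\GL(V)$ be the finite group preserving $F$. Then $\Aut(X)=G/\mu_m$. The gradient $\varphi\colon V\to V^*$ of $F$ is $G$-equivariant and homogeneous of degree $e$. Smoothness means that $F$ and $\varphi$ have no common non-zero zero.

Put $\delta_0=0$ if $p\nmid d$ and $\delta_0=-1$ if $p\mid d$. Counting equations, and using Euler's formula when $p\nmid d$, we get
$$\dim Y'-\dim Y\ge\delta_0$$
for all subspaces $Y\subset V$ and $Y'\subset V^*$ with $\varphi(Y)\subset Y'$.

\medskip
\noindent(2.3) We use B\'ezout's theorem in the following form \cite[Example 12.3.1]{Ful}: a subset of $k^\lambda$ cut out by polynomials of degree at most $d$ has at most $d^\lambda$ irreducible components. For its earlier use on abelian groups of automorphisms, see \cite{Sza} and \cite[\S3.2]{YYZ}.

\medskip
\noindent(2.4) For an $H$-module $E$, we write $E^H$ for the fixed space and $[E,H]$ for the span of all $hx-x$. The largest normal $p$-subgroup of $H$ is $O_p(H)$. Let $P=k^a$ be the permutation module of $A_a$, let $P_0$ be its sum-zero hyperplane, and let $\one=(1,\dots,1)$. The \emph{deleted module} is $P_0/(P_0\cap k\one)$.

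\section{Bounds for $p$-subgroups}

In this section $p>0$, and we prove the following.

\begin{theorem}\label{thm:p}
There is a constant $c$ such that $|A|\le c^{\dim V/V^A}$ for every $p$-subgroup $A\subset G$.
\end{theorem}

Put $\kappa=0$ if $p\nmid d$ and $\kappa=q+1$ if $p\mid d$. Put $K=\kappa^2$.

\subsection{Fixed vectors and fixed covectors}
We need a fixed point theorem of Haution \cite{Hau}: \emph{if a $p$-group $A$ acts without fixed points on a projective $k$-scheme $Z$, then $p\mid\chi(Z,\mathcal F)$ for every equivariant coherent sheaf $\mathcal F$.}

For convenience, here is a proof. Push $\mathcal F$ forward to the quotient by the Frattini subgroup, on which $A$ still has no fixed point. Filtering by sheaves on which that subgroup acts trivially, we reduce to the case where $A$ is elementary abelian, with basis $g_1,\dots,g_j$. Let $\theta=\sum\alpha_i(g_i-1)$, with $\alpha_i\in k$ independent over $\FF_p$. The completed stalks of the direct image $\mathcal G$ of $\mathcal F$ on $Z/A$ are induced from proper subgroups, so they are free over $k[\theta]/(\theta^p)$. Hence the $p$ sheaves $\theta^i\mathcal G/\theta^{i+1}\mathcal G$ are isomorphic, and $p\mid\chi(\mathcal G)$.

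\begin{lemma}\label{lem:delta}
For a $p$-subgroup $A\subset G$, the number $\delta(A)=\dim(V^*)^A-\dim V^A$ satisfies $\delta_0\le\delta(A)\le\delta_0+\kappa$.
\end{lemma}

\begin{proof}
The lower bound follows from (2.2). Suppose $i=\delta(A)>0$. Choose a subspace $L\subset(V^*)^A$ of dimension $i$ that meets the cone $\varphi(V^A)$ only in $0$. Define $Z\subset\PP(V)$ by the $r-i$ equations $\varphi(x)\in L$, together with $F(x)=0$ if $p\mid d$. By smoothness, $Z$ misses $\PP(V^A)$, which is the set of fixed points of $A$.

The Koszul complex of these equations is equivariant, and its homology is supported on $Z$. Its class $\xi$ in $K_0(\PP(V))=\mathbb Z[u]/(1-u)^r$, where $u=[\mathcal O(-1)]$, therefore satisfies $p\mid\chi(\xi u^t)$ for all $t$. The Euler pairing is unimodular, so $\xi\equiv0\pmod p$.

If $p\nmid d$, then $\xi=(1-u^e)^{r-i}$ is a unit times $(1-u)^{r-i}$ modulo $p$, a contradiction. If $p\mid d$, then $\xi=(1-u^d)(1-u^e)^{r-i}$ is a unit times $(1-u)^{q+r-i}$ modulo $p$, so $i\le q$.
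\end{proof}

\subsection{Connected groups}

\begin{lemma}\label{lem:connected}
Let $M\subset V$ and $M'\subset V^*$ be subspaces with $\varphi(M)\subset M'$. Suppose that a connected unipotent algebraic group $\Gamma$ acts linearly on both, so that $F|_M$ is invariant and $\varphi|_M$ is equivariant. Then $\dim M/M^\Gamma\le(\dim M'-\dim M-\delta_0)^2$.
\end{lemma}

\begin{proof}
First let $\Gamma=\mathbb G_a$. Define the degree of a vector $y$ as the degree in $t$ of $t\cdot y=\sum t^iD_iy$. Let $M_j$ and $M'_j$ be the spaces of vectors of degree at most $j$, and put $b_j=\dim M'_j/M'_{j-1}$ for $j\ge1$.

Let $y\in M$ have degree $j\ge1$. Since $F(t\cdot y)$ is constant, $F(D_jy)=0$. So $\varphi(D_jy)\ne0$, and $\varphi(y)$ has degree $ej$. Thus $M_{j-1}$ is cut out in $M_j$ by the $b_{ej}$ equations $\varphi(y)\in M'_{ej-1}$, and $\dim M/M_0\le\sum_{e\mid j}b_j$. Consequently
$$b:=\sum_{e\nmid j}b_j\le(\dim M'-\dim M)-(\dim M_0'-\dim M_0).$$

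Let $e\mid j$, and let $i$ be the largest power of $p$ dividing $j$. As $e\ge2$ is prime to $p$, both $i$ and $j-i$ are positive and not divisible by $e$. We have $D_iD_{j-i}=D_{j-i}D_i=\binom jiD_j$, and $p\nmid\binom ji$. So $D_i$ and $D_{j-i}$ embed $M'_j/M'_{j-1}$ in the graded pieces of degrees $j-i$ and $i$ respectively. Hence $b_j\le b_ib_{j-i}$, and $\dim M/M_0\le b^2$.

In general, take a normal series $\Gamma=\Gamma_0\supset\Gamma_1\supset\dots\supset1$ with quotients $\mathbb G_a$. Apply the above to $\Gamma_i/\Gamma_{i+1}$ acting on the fixed spaces of $\Gamma_{i+1}$. The upper bounds for the numbers $b$ telescope, and by (2.2) their sum is at most $\dim M'-\dim M-\delta_0$.
\end{proof}

\subsection{Submodules with a small linear envelope}

\begin{lemma}\label{lem:envelope}
Let $1\ne A\subset G$ be a $p$-group, let $W=V^A$, and let $J\subset kA$ be the augmentation ideal. There is a normal subgroup $N$ of $A$ such that $M=V^N$ and $s=\dim M/W$ satisfy:
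\begin{enumerate}
\item $M=V$ or $s>K$;
\item the image of $J$ in $\End(M)$ has dimension $O(s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $w\in W$, let $h_w\colon V\to V^*$ be the derivative of $\varphi$ at $w$. It is $A$-linear, it is homogeneous of degree $e-1\ge1$ in $w$, and $h_w(w)=e\varphi(w)$.

Let $x\in V$, and let $I\subset J$ and $U_0\subset U_1\subset V^*$ be subspaces with $IU_0=0$ and $h_w(x)\in U_1$ for all $w\in W$. We claim that
\begin{equation}\label{eq:local}
\dim(Ix\cap W)\le\dim U_1/U_0+1.
\end{equation}
Otherwise some non-zero $w=\theta x\in Ix\cap W$, with $\theta\in I$, satisfies $F(w)=0$ and $h_w(x)\in U_0$. Then $e\varphi(w)=\theta h_w(x)=0$, which contradicts smoothness.

For any normal subgroup $N$, define $M$ and $s$ as in the statement, and put $W'=(V^*)^A$ and $M'=(V^*)^N$. By Lemma \ref{lem:delta}, $\dim M'/W'\le s+\kappa$. Apply \eqref{eq:local} with $I=J$, $U_0=W'$ and $U_1=M'$. This gives $\dim Jx\le2s+\kappa+1$ for $x\in M$, and so
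\begin{equation}\label{eq:JM}
\dim JM\le s(2s+\kappa+1).
\end{equation}
As $J$ acts through ${\rm Hom}(M/W,JM)$, property (2) holds whenever $s=O(1)$. In particular, if $\dim V/W\le K$ we can take $N=1$. Otherwise we choose $N$ maximal subject to $s>K$.

\emph{Case 1: $A/N$ is abelian.} Choose an $A$-stable flag $W=M_0\subset\dots\subset M_s=M$, with $M_i=M_{i-1}+kx_i$. Let $I_i\subset J$ be the annihilator of $M_i$, and let $U_i\subset M'$ be the subspace killed by $I_i$. Then $U_0=W'$ and $h_w(x_i)\in U_i$.

By commutativity, $JI_{i-1}x_i=I_{i-1}Jx_i=0$, so $I_{i-1}x_i\subset W$. Now \eqref{eq:local} gives
$$\dim I_{i-1}/I_i=\dim I_{i-1}x_i\le\dim U_i/U_{i-1}+1.$$
Summing over $i$, we get $\dim J/I_s\le2s+\kappa$.

\emph{Case 2: $A/N$ is not abelian.} Choose a central element $z$ of order $p$ in the commutator subgroup of $A/N$. By maximality of $N$, the space $M_1=M^z$ has $\dim M_1/W\le K$.

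Let $Y=\{y\in M\mid(z-1)y\in W\}$. Since $z$ is central, $JY\subset M_1$. Since $z$ is a product of commutators, $z-1$ acts as an element of $J^2$. Hence
$$(z-1)M\cap W=(z-1)Y\subset JM_1.$$
The number of non-trivial Jordan blocks of $z$ on $M$ is $\dim((z-1)M\cap M_1)$. By \eqref{eq:JM} for $M_1$, it is at most $K+K(2K+\kappa+1)$. Each block has size at most $p$, so
$$s\le K+(p-1)K(2K+\kappa+2).$$
This is $O(1)$, because $p\le d$ whenever $K\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:p}]
Let $A\ne1$, and take $N,M,s$ from Lemma \ref{lem:envelope}. Let $\Lambda$ be the image of $J$ in $\End(M)$. The image $\bar A$ of $A$ lies in the unipotent group $1+\Lambda$. Let $\mathcal I$ be the space of polynomials of degree at most $d$ on $1+\Lambda$ that vanish on $\bar A$, and let $\Gamma$ be their zero set.

The space $\mathcal I$ is stable under left translation by $\bar A$. So for $f\in\mathcal I$ and $h\in\Gamma$, the polynomial $g\mapsto f(gh)$ lies in $\mathcal I$. Thus $\Gamma$ is closed under multiplication, and hence is an algebraic group. By (2.3) it has at most $d^{\dim\Lambda}$ components.

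The conditions $F(gx)=F(x)$ and $\sum c_i\varphi(gx_i)=0$, for $x,x_i\in M$, have degree at most $d$ in $g$. Therefore $\Gamma$ preserves $F|_M$, and it acts on the span of $\varphi(M)$ by $g\varphi(x)=\varphi(gx)$. This span lies in $(V^*)^N$. By Lemmas \ref{lem:delta} and \ref{lem:connected}, the identity component $\Gamma^\circ$ fixes a subspace of codimension at most $K$ in $M$. If $M=V$, then $\Gamma\subset G$, so $\Gamma^\circ=1$.

Let $B\subset A$ be the preimage of $\Gamma^\circ$. In both cases $\dim V^B/W\ge s/(K+1)>0$, while $[A:B]\le d^{O(s)}$. So $[A:B]\le c^{\dim V^B/V^A}$ for a constant $c$, and we conclude by induction on $|A|$.
\end{proof}

\section{Alternating factors and standard subgroups}\label{s:standard}

In this section we locate the large alternating composition factors of a linear group, and we bound the remaining part of the order. Fix a constant $a_0\ge5(d+12)$, large enough for the proof of Lemma \ref{lem:alpha}. For a finite group $H$, let $\alpha(H)$ be the sum of the degrees $a$ of its composition factors $A_a$ with $a\ge a_0$.

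\begin{definition}
A finite perfect group $S\subset\GL(E)$ is \emph{standard of degree} $a\ge a_0$ if $E=D\oplus E^S$ with $D$ irreducible, and one of the following holds:
\begin{itemize}
\item[(D)] $S\cong A_a$ and $D$ is the deleted module;
\item[(M)] $\dim D=a$, and $S$ is monomial on $D$ and permutes the coordinate lines as $A_a$.
\end{itemize}
The \emph{level} $\nu$ of $S$ is $1$ in type (D). In type (M), let $\Delta\subset S$ be the diagonal subgroup. Then $\nu$ is the order of the group generated by the ratios $t_i/t_j$, where ${\rm diag}(t_1,\dots,t_a)\in\Delta$.
\end{definition}

As $S$ is perfect, it has a unique maximal normal subgroup, namely $1$ or $\Delta$.

\begin{lemma}\label{lem:normalizer}
In type (M) we have $\nu>1$, the group $\Delta$ contains all diagonal matrices of determinant $1$ with entries in $\mu_\nu$, and the normalizer of $S$ in $\GL(D)$ is monomial. In both types, the image of this normalizer in $\PGL(D)$ is an extension of $A_a$ or $S_a$ by an abelian group of order at most $\nu^{\dim D}$.
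\end{lemma}

\begin{proof}
Type (D) follows from Schur's lemma. In type (M), suppose that $\Delta$ is scalar. Then $S$ is $A_a$ or its double cover, and the stabilizer of a coordinate line is perfect. So $D$ is the permutation module, which is reducible. Hence $\nu>1$. By double transitivity the $a$ weights of $\Delta$ are distinct, so the normalizer is monomial.

Let $t$ be a diagonal matrix in the normalizer. Its commutator with a suitable element of $S$ lying over a $3$-cycle on $\{1,2,3\}$ belongs to $\Delta$, has first entry $t_1/t_2$, and has all entries after the third equal to $1$. So $t_1/t_2\in\mu_\nu$. A further commutator, with an element over $(14)(56)$, has entries $(t_1/t_2)^{\pm1}$ in places $1$ and $4$, determinant $1$, and entries $1$ elsewhere. The same holds for other indices, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:disjoint}
Let $S_1,\dots,S_t$ be the standard subnormal subgroups of a finite group $H\subset\GL(E)$, and put $D_i=[E,S_i]$. Then $E=D_1\oplus\dots\oplus D_t\oplus E_0$, where $S_i$ acts trivially on all summands except $D_i$.
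\end{lemma}

\begin{proof}
By Wielandt \cite{Wie}, a perfect subnormal subgroup with a unique maximal normal subgroup is normalized by every subnormal subgroup not containing it. Proper subnormal subgroups of $S_i$ are abelian. So for $i\ne j$ the groups $S_i$ and $S_j$ normalize each other and have abelian intersection.

Suppose that $S_j$ acts non-trivially on $D_i$. Then $D_j\subset D_i$, so $D_j=D_i$. The image of $S_iS_j$ in $\GL(D_i)$ then has two non-abelian composition factors, contrary to Lemma \ref{lem:normalizer}. Thus $D_i\subset E^{S_j}$ for $i\ne j$, and we can take $E_0=\bigcap E^{S_i}$.
\end{proof}

Let $\beta(H)$ be the sum of the degrees of $S_1,\dots,S_t$. Put $f(0)=f(1)=0$ and $f(b)=0.6b-1.1$ for $b\ge2$. The function $f$ is non-negative and superadditive.

\begin{lemma}\label{lem:alpha}
Let $H\subset\GL(E)$ be finite and completely reducible, and let $E=\bigoplus E_j$ with each $E_j$ stable under $H$. Then $\alpha(H)\le\sum f(\dim E_j)+\beta(H)/2$.
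\end{lemma}

\begin{proof}
We use induction on $b=\dim E$. By superadditivity, we may assume that the $E_j$ are irreducible.

\emph{Reducible case.} Group the summands as $E=E'\oplus E''$. Let $H'$ and $H''$ be the images of $H$, and let $K'$ and $K''$ be the subgroups of $H$ acting trivially on $E''$ and $E'$ respectively. With $Q=H'/K'=H''/K''$, we have $\alpha(H)=\alpha(H')+\alpha(H'')-\alpha(Q)$.

A standard subnormal subgroup of $H'$ that lies in $K'$ is also one of $H$. The others generate a direct product by Lemma \ref{lem:disjoint}. This product meets $K'$ in a normal subgroup containing none of the factors, which is therefore abelian. So their degrees add up to at most $\alpha(Q)$. The same applies to $H''$. Hence $\beta(H')+\beta(H'')\le\beta(H)+2\alpha(Q)$, and the claim follows by induction.

\emph{Imprimitive case.} Choose a system of $u\ge2$ blocks on which $H$ induces a primitive permutation group $\Pi$, with kernel $H_0$. Either $\Pi\supset A_u$, or $|\Pi|\le4^u$ by Praeger--Saxl \cite{PS}. In the second case $\alpha(\Pi)\le u/2$, because $a!/2\ge16^a$ for $a\ge a_0$.

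The reducible case gives $\alpha(H_0)\le uf(b/u)+\beta(H)/2$. We are done if $\alpha(\Pi)=0$, so let $u\ge a_0$. If $b/u\ge2$, it suffices to note that $uf(b/u)+u=0.6b-0.1u\le f(b)$. If $b=u$, then $H_0$ is abelian and $u/2\le f(b)$, so only the case $\Pi\supset A_u$ is left.

In that case the last term $S$ of the derived series of $H$ has no fixed vectors, as $H$ is irreducible. By the proof of Lemma \ref{lem:normalizer}, its diagonal subgroup is not scalar. So $S$ is irreducible and standard, and $\alpha(H)=u\le f(b)+\beta(H)/2$.

\emph{Primitive case.} We use the usual structure of the generalized Fitting subgroup of a primitive linear group (see \cite{Col}). The Fitting subgroup has order at most $b^2$ modulo scalars. The quasisimple components $L_1,\dots,L_l$ act homogeneously, with irreducible degrees $b_i\ge2$ whose product divides $b$. By Schreier's conjecture, the other non-abelian composition factors of $H$ come from permutations of the $l\le\log_2b$ components and from automorphisms of a group of order at most $b^2$. They contribute at most $2(\log_2b)^2$ to $\alpha(H)$.

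Suppose that $L_i$ covers $A_a$ with $a\ge a_0$. For $a_0$ large, either $b_i\ge2a$, or $L_i=A_a$ acts through the deleted module and $b_i\ge a-2$ (\cite{Jam,Wag}). If the latter happens with $b_i=b$, then $L_i$ is standard and $\alpha(H)=a\le f(a-2)+a/2$.

Otherwise, either $l=1$, or $\sum b_i\le b/2+2$. In both situations
$$\alpha(H)\le b/2+2+2\log_2b+2(\log_2b)^2.$$
The right side is at most $f(b)$ for all but finitely many $b$. We take $a_0$ larger than its value at those $b$, so that $\alpha(H)=0$ for them.
\end{proof}

\begin{lemma}\label{lem:order}
There is a constant $c$ with the following property. Let $H\subset G$ act by scalars on each of $t$ subspaces of $V$, whose sum has codimension $s$. Then $|H|\le c^{s+t}\alpha(H)!$.
\end{lemma}

\begin{proof}
By the classification, there is a constant $\gamma$ such that every simple group $L$ other than $A_a$ with $a\ge a_0$ has a Sylow subgroup $Q$ with $|L|\le|Q|^\gamma$. It follows, in the spirit of \cite{BGP}, that every finite group $H$ has a solvable subgroup $R$ with $|H|\le|R|^\gamma\alpha(H)!$.

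Indeed, let $N$ be a minimal normal subgroup, and choose $\bar R\subset H/N$ by induction. If $N$ is abelian, take the preimage of $\bar R$. Otherwise let $Q$ be a Sylow subgroup of $N$ with $|N|\le|Q|^\gamma$, or let $Q=1$ if $\alpha(N)>0$. By the Frattini argument, some subgroup $R_1$ of $N_H(Q)$ maps onto $\bar R$. If $R_1$ is minimal, then $R_1\cap N$ lies in its Frattini subgroup. So $R_1$ is solvable, and we take $R=R_1Q$.

It remains to bound $|R|$. The group $O_p(R)$ fixes the $t$ subspaces pointwise, so its order is $2^{O(s)}$ by Theorem \ref{thm:p}. The quotient $R/O_p(R)$ acts faithfully on the sum of the distinct composition factors of $V$, which has dimension at most $s+t$. This representation lifts to characteristic zero by the Fong--Swan theorem. By Dornhoff \cite{Dor}, a finite solvable subgroup of $\GL(b,\mathbb C)$ has an abelian normal subgroup of index at most $9^b$.

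Such a subgroup of $R/O_p(R)$ has order prime to $p$. By Schur--Zassenhaus it lifts to a diagonalizable group $T\subset R$. This group has at most $s+t$ distinct weights, so it spans a subspace of $\End(V)$ of dimension at most $s+t$. Its elements are isolated solutions of $F\circ g=F$ in that subspace. Hence $|T|\le d^{s+t}$ by (2.3).
\end{proof}

\section{Standard subgroups of the automorphism group}\label{s:count}

In this section we lift standard subgroups to $G$ and use them to estimate $|G|$.

\begin{setup}\label{setup}
Let $\bar V$ be the direct sum of the composition factors of the $G$-module $V$, so that $\bar G=G/O_p(G)\subset\GL(\bar V)$. Let $\bar S$ be a standard subnormal subgroup of $\bar G$, of degree $a$ and level $\nu$, and put $D=[\bar V,\bar S]$. Let $S\subset G$ be generated by the $p'$-elements of the preimage of $\bar S$, and put $U=S\cap O_p(G)$.

Then $S/U=\bar S$, and $S$ is perfect. There are $S$-submodules $V_1\subset V_2\subset V$ with $V_2/V_1\cong D$ such that $S$ acts trivially on $V_1$ and on $V/V_2$.
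\end{setup}

\begin{lemma}\label{lem:central}
The group $U$ is central in $S$.
\end{lemma}

\begin{proof}
It suffices to show that $U$ acts trivially on $V_2$ and on $V/V_1$.

There is a $p'$-element $g_1\in\bar S$ that has non-trivial image in $A_a$ and affects at most five coordinates. In type (M), this is because commutators of lifts of $3$-cycles on five letters generate a group that maps onto $A_5$ and fixes the other basis vectors. Put $j=d+12$, and take $s_1=1,s_2,\dots,s_j\in S$ so that the conjugates $g_i=s_ig_1s_i^{-1}$ have disjoint supports. Let $Y_i,Z_i\subset V_2$ be the preimages of $[D,g_i]$ and $D^{g_i}$. Then $V_2=Y_i+Z_i$, we have $Y_l\subset Z_i$ for $l\ne i$, and the spaces $[D,g_i]$ are independent.

Let $g\in S$ be a $p'$-element lifting $g_1$. It fixes $Z_1$ pointwise, and $[V,g]\subset Y_1$ has dimension at most $5$. For $u\in U$, put $u_1=g^{-1}ugu^{-1}$ and $u_i=s_iu_1s_i^{-1}$. Then $u_i\in U$ fixes $Z_i$ pointwise, and $[V,u_i]\subset Y_i$ has dimension at most $10$. In particular
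\begin{equation}\label{eq:zero}
(u_i-1)(u_l-1)=0\quad\text{on $V$ and on $V^*$, for }i\ne l.
\end{equation}
The conjugates of all such lifts $g$ generate $S$, and there are no non-zero $S$-maps $D\to V_1$ or $V/V_2\to D$. So if $U$ is non-trivial on $V_2$ or on $V/V_1$, we can choose $g$ and $u$ so that $u_1$ is non-trivial on that space.

Suppose that $u_1$ is non-trivial on $V_2$. Choose $y_1\in Y_1$ with $u_1y_1=y_1+w$, where $0\ne w\in V_1$. Put $y=\sum\beta_is_iy_1$, with $\beta_i\in k$ independent over $\FF_p$. Then
$$u_i(y+tw)=y+(t+\beta_i)w.$$
The polynomial $F(y+tw)$ is invariant under $p^j>d$ translations of $t$, so it is constant. Hence $F(w)=0$ and $\varphi(w)\ne0$. Thus $\psi(t)=\varphi(y+tw)$ has degree $e$, and $\psi(t+\beta_1)-\psi(t)$ has degree $e-1\ge1$. But by \eqref{eq:zero} this difference is invariant under $p^{j-1}>e$ translations, a contradiction.

So $U$ is trivial on $V_2$. Suppose that $u_1$ is non-trivial on $V/V_1$. The space $V^{u_1}$ contains $V_2$, so it is $S$-stable and is fixed by $A=\langle u_1,\dots,u_j\rangle$. Thus $\dim V^A\ge r-10$, while $\dim[V,A]\ge j$. This gives $\delta(A)\le10-j<-1$, contrary to Lemma \ref{lem:delta}.
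\end{proof}

\begin{lemma}\label{lem:level}
The level $\nu$ divides $m$. In type (M) we have $V\cong D\oplus V^S$, and the monomial coordinates $x_1,\dots,x_a$ of $D$ occur in $F$ only with exponents divisible by $\nu$.
\end{lemma}

\begin{proof}
We may assume that $\bar S$ has type (M). By Lemma \ref{lem:central}, $\Delta$ lifts to a normal $p'$-subgroup of $S$, and this splits $V$ as stated. A monomial of $F$ omits some $x_l$, because $a>d$. By Lemma \ref{lem:normalizer} it is invariant under $x_i\mapsto\zeta x_i$, $x_l\mapsto\zeta^{-1}x_l$ for $\zeta\in\mu_\nu$. This proves the claim about exponents.

As $p\nmid\nu$, it remains to show that $F|_D\ne0$. Otherwise $\varphi$ maps $D$ into the trivial module $(V/D)^*$, so $\varphi|_D$ is $S$-invariant. Choose $\ell\in\{d,d+1\}$ not divisible by $p$. An element of $S$ whose image in $A_a$ has an $\ell$-cycle has at least $\ell>e$ distinct eigenvalues on $D$. One of them is not an $e$-th root of unity, and $\varphi$ vanishes on a corresponding eigenvector. This contradicts smoothness.
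\end{proof}

\begin{proposition}\label{prop:count}
There is a constant $C$ such that, for $r$ large, one of the following holds:
\begin{enumerate}
\item $|G|\le Cm^r(r-2)!$;
\item $\bar G$ has exactly one standard subnormal subgroup, this subgroup has level $m$ and degree $a\ge r-1$, and $|G|\le Cm^ra!$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\bar S_1,\dots,\bar S_t$ be the standard subnormal subgroups of $\bar G$, with $a_i,\nu_i,D_i,S_i$ as in Set-up \ref{setup}. Put $n_i=\dim D_i$, so that $a_i-2\le n_i\le a_i$. Put $b=\sum n_i$ and $s=r-b$. Let $H$ be the normal subgroup of $G$ that acts by scalars on every $D_i\subset\bar V$. By Lemma \ref{lem:normalizer}, $[G:H]\le t!\prod\nu_i^{n_i}a_i!$.

The image of $H$ in $\bar G$ is completely reducible and has no standard subnormal subgroup. Splitting each $D_i$ into lines, we get $\alpha(H)\le0.6s$ from Lemmas \ref{lem:disjoint} and \ref{lem:alpha}.

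This image centralizes $\bar S_i$, so $[H,S_i]$ is central in $S_i$ by Lemma \ref{lem:central}. Since $S_i$ is perfect, the three subgroups lemma shows that $H$ centralizes $S_i$. The $S_i$-module $[V,S_i]$ has no trivial quotient and only one non-trivial composition factor. So its endomorphisms are scalars, and $H$ acts on it by scalars. The sum of the spaces $[V,S_i]$ has dimension at least $b$. Lemma \ref{lem:order} now gives
\begin{equation}\label{eq:count}
|G|\le t!\prod_{i=1}^t\big(c\,\nu_i^{n_i}a_i!\big)\cdot c^ss^{0.6s}.
\end{equation}

We have $\nu_i\le m$ by Lemma \ref{lem:level}, and $r!/b!\ge(r/3)^s$. For $r$ large, $3cr^{-0.4}\le r^{-1/3}$. Therefore
$$\frac{|G|}{m^rr!}\le\Theta\,r^{-s/3},\qquad\text{where }\ \Theta=\frac{t!\prod(c\,a_i!)}{b!}.$$
If $t=0$, then $\Theta=1$ and $s=r$. If $t=1$, then $\Theta=O(b^2)$. If $t\ge2$, order the $n_i$ decreasingly and put $b_i=n_1+\dots+n_i$. Then
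$$\Theta\le c(n_1+2)^2\prod_{i=2}^t\frac{i\,c\,(n_i+2)^2}{\binom{b_i}{n_i}}.$$
Since $10\le n_i\le b_i/2$, the $i$-th factor of the product is $O(b_i^{-7})$. The $b_i$ are distinct, so the product of the factors with $i<t$ is $O(1)$. Hence $\Theta=O(b^{-5})$.

It follows that $|G|/(m^rr!)=O(r^{-2})$ unless $t=1$ and $s<12$. In that case \eqref{eq:count} gives $|G|=O(\nu_1^ra_1!)$, with $a_1\le r+2$. If $\nu_1<m$ or $a_1\le r-2$, we obtain (1). Otherwise we obtain (2).
\end{proof}

\section{Proof of the main theorem}\label{s:proof}

In this section we construct the extremal hypersurfaces, treat the deleted module, and then prove Theorem \ref{thm:main}.

\subsection{Existence}

\begin{proposition}\label{prop:exist}
Smooth hypersurfaces of symmetric type exist in every dimension.
\end{proposition}

\begin{proof}
For $q=1$, take the Fermat hypersurface. Let $q=p^j$ with $j\ge1$. Let $w_0,w_1,\dots$ be the components of the sum of the Teichm\"uller Witt vectors of $y_1,\dots,y_r$. They are symmetric integral forms of degrees $1,p,p^2,\dots$, determined by
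$$\sum_by_b^{p^i}=\sum_{l\le i}p^lw_l^{p^{i-l}}.$$
Apply $y_b\,\partial/\partial y_b$ and divide by $p^i$. We find $y_b\,\partial w_i/\partial y_b=R_i(y_b)$, where
$$R_i(T)=T^{p^i}-\sum_{l<i}w_l^{p^{i-l}-1}R_l(T)$$
is a monic additive polynomial in $T$ over $k[y]$. We claim that
$$\Phi=w_j+\sum_{0\le l\le i<j}c_{li}\,w_l^{(q-p^i)/p^l}w_i$$
works for general $c_{li}\in k$.

The terms with $l=i$ are $p$-th powers, and for $l<i$ the exponent of $w_l$ is a positive multiple of $p$. So a singular point of $\Phi(x_1^m,\dots,x_r^m)=0$ gives a vector $y\ne0$ with
\begin{equation}\label{eq:sing}
\Phi(y)=0,\qquad R(y_b)=0\ \text{ for all }b,\qquad\text{where }\ R=R_j+\sum_{l<i<j}c_{li}w_l^{(q-p^i)/p^l}R_i.
\end{equation}
If $w_0,\dots,w_{j-1}$ all vanish at $y$, then $R=T^q$, which is impossible. Let $l<j$ be minimal with $w_l(y)\ne0$. Then $R$ and $R_l,\dots,R_j$ involve only $T^{p^l},\dots,T^{p^j}$. Hence the $y_b$ span an $\FF_p$-space of some dimension $h\le j-l$. For given $h$, such points $[y]$ lie in finitely many linear subspaces of $\PP^{r-1}$ of dimension $h-1$.

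Fix such a $y$. The conditions \eqref{eq:sing} are affine linear in the parameters. By Moore's determinant, the matrix $(R_i(y_b))_{l\le i<j,\,b}$ has rank $h$. So the conditions $R(y_b)=0$ have rank at least $h-1$ in the parameters $c_{li}$ with $i>l$. The condition $\Phi(y)=0$ is the only one involving $c_{ll}$, so the total rank is at least $h$. As $h>h-1$, general parameters admit no solution.
\end{proof}

\subsection{The deleted module}

\begin{lemma}\label{lem:deleted}
In Set-up \ref{setup}, suppose that $d$ is a power of $p$, that $r$ is large, and that $\bar S$ has type (D) and degree $a\ge r$. Then, in suitable coordinates, $F$ is symmetric and $G=S_r$.
\end{lemma}

\begin{proof}
\emph{The possible modules.} We have $H^1(S,k)=0$, and $H^1(S,D)=H^1(A_a,D)$ by Lemma \ref{lem:central}. The latter has dimension $0$ if $p\nmid a$ and dimension $1$ if $p\mid a$. (This follows from Shapiro's lemma for $P$, since $A_{a-1}$ is perfect and $H^2(A_a,k)\to H^2(A_{a-1},k)$ is injective.) As $D$ is self-dual, $[V,S]$ is $D$ or $P_0$, and $H^1(S,[V,S])$ embeds in $H^1(S,D)$. We deduce:
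\begin{itemize}
\item if $p\nmid a$, then $V$ is $P_0$ or $P_0\oplus k=P$;
\item if $p\mid a$, then $V$ is the sum of a trivial module and one of $P_0$, $P_0/k\one$, $P$, $P/k\one$.
\end{itemize}

\emph{The invariants.} An $A_a$-invariant form of degree at most $d$ on $P$ is symmetric, because each monomial omits two variables. So it is a polynomial in $\sigma_1,\dots,\sigma_d$. The same is true on $P_0$. Indeed, by $A_{a-1}$-invariance such a form equals $\sum_{i\le d}x_a^i\Psi_i(\sigma)$. Here $x_a$ can be replaced by any other coordinate, so $\Psi_i(\sigma)$ vanishes on $P_0$ for $i>0$ by Vandermonde's determinant.

Pull $F$ back to the sum of the trivial module and $P_0$ or $P$. Write the result as $F_0+\sum z_iF_i$ plus terms of higher order in the trivial coordinates $z_i$. Then $F_0$ and the $F_i$ are polynomials in the $\sigma_l$. Let $c_0$ be the coefficient of $\sigma_d$ in $F_0$.

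\emph{A test point.} As $a$ is large, we can write $a=\alpha e+\beta pd$ with integers $\alpha\ge1$ and $\beta\ge0$. Let $v\in P$ have as coordinates $\alpha$ copies of each $e$-th root of unity and $\beta pd$ further entries equal to $1$. Then
$$\prod(1-v_iT)=(1-T^e)^\alpha(1-T^{pd})^\beta.$$
So $\sigma_i(v)=0$ for $1\le i\le d$ with $i\ne e$, and also $\sigma_e(v)=0$ if $p\mid a$. In particular $v\in P_0\setminus k\one$. All partial derivatives of $\sigma_d$ at $v$ are equal to $\sigma_e(v)+(-1)^e$. Every product of the $\sigma_i$ of degree $d$, other than $\sigma_d$ and $\sigma_1\sigma_e$, vanishes doubly at $v$. Thus $F_0|_{P_0}$ is singular at $v$, which excludes $V=P_0$.

Let $p\mid a$. Then $F_i(v)=0$ as well, which excludes the summands $P_0$ and $P_0/k\one$. For the other two summands, smoothness at $v$ forces $c_0\ne0$. The derivation $\partial=\sum\partial/\partial x_i$ satisfies $\partial\sigma_i=(a-i+1)\sigma_{i-1}$. So $\partial F_0$ is $c_0\sigma_e$ plus products of at least two $\sigma_i$, and
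\begin{equation}\label{eq:partial}
\partial F_0|_{P_0}\ne0.
\end{equation}
This excludes $P/k\one$. Hence in all cases $V=P$, $a=r$, and $F=F_0$ is symmetric. If $p\nmid a$, then \eqref{eq:partial} also holds, by smoothness at $v$.

\emph{The group.} By Lemma \ref{lem:disjoint}, $\bar S$ is the only standard subnormal subgroup, so $S=A_r$ is normal in $G$. Thus $G$ is generated by $S_r$ and the centralizer of $A_r$. An element of this centralizer has the form $x\mapsto\lambda x+\mu\sigma_1(x)\one$. Since $F|_{P_0}\ne0$, we have $\lambda^d=1$, so $\lambda=1$. Comparing terms of first order in $\sigma_1$ gives $\mu\,\partial F|_{P_0}=0$, so $\mu=0$ by \eqref{eq:partial}.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $C$ be as in Proposition \ref{prop:count}, and let $r$ be large. Suppose that
\begin{equation}\label{eq:large}
|G|>Cm^r(r-1)!,\qquad\text{or}\qquad p\nmid d\ \text{ and }\ |G|>Cm^r(r-2)!.
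\end{equation}
We show that $X$ is of symmetric type and that $G=\mu_m^r\rtimes S_r$. This proves the theorem. Indeed, smooth hypersurfaces of symmetric type exist by Proposition \ref{prop:exist}, and they satisfy \eqref{eq:large} because their group $G$ contains $\mu_m^r\rtimes S_r$.

By Proposition \ref{prop:count}, $\bar G$ has a normal standard subgroup $\bar S$ of level $m$. Its degree satisfies $a\ge r-1$, and $a\ge r$ under the first condition in \eqref{eq:large}. If $m=1$, then $d$ is a power of $p$ and $\bar S$ has type (D), so Lemma \ref{lem:deleted} applies.

Let $m>1$, so that $\bar S$ has type (M). If $p\nmid d$, then $m=d$ and $\dim V^S\le1$, so $F$ is diagonal by Lemma \ref{lem:level}. Then $|G|\ge m^rr!$, and the first condition in \eqref{eq:large} holds. So in every case $a=r$ and $V=D$. Thus $G=\bar G$, and $G$ is monomial by Lemma \ref{lem:normalizer}.

By Lemma \ref{lem:level}, $F$ is a polynomial in $x_1^m,\dots,x_r^m$. It contains no monomial $x_i^{d-1}x_j$ with $i\ne j$, so smoothness at the coordinate points forces it to contain every $x_i^d$. Rescale the coordinates so that these have coefficient $1$. Then $G\subset\mu_m^r\rtimes S_r$. As $G$ contains $\mu_m^r$ and $S$, it contains $A_r$. Hence $F$ is symmetric, $X$ is of symmetric type, and $G=\mu_m^r\rtimes S_r$.
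\end{proof}

\begin{remark}\label{rem:klein}
Let $d$ be a power of $p$, and let $5\le r\le d-1$ with $p\nmid r$. Consider the Klein form $\sum_{i\in\mathbb Z/r}x_i^ex_{i+1}$. At a non-zero critical point its $r$ monomials are equal and non-zero, so it defines a smooth hypersurface.

The number $\rho=(e^r-(-1)^r)/d$ is congruent to $\pm r$ modulo $p$. The form is preserved by cyclic shifts and by ${\rm diag}(\zeta,\zeta^{-e},\zeta^{e^2},\dots)$ for $\zeta\in\mu_\rho$. So the hypersurface has at least $r\rho\ge r(e-1)e^{r-2}>r!$ automorphisms. Thus $n_0(d)$ must grow at least linearly along prime powers $d$.
\end{remark}

\end{document}
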